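\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\dt}{\tilde{\delta}}
\newcommand{\rt}{\tilde{\rho}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Zero-free disks for paraorthogonal polynomials]
{Zero-Free Disks for Paraorthogonal Polynomials\\ from One Orthogonality Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_n$ be the paraorthogonal polynomials of a measure $\mu$ on the unit circle that
vanish at a prescribed point $\lambda$. Wong proved that a point of the circle outside
the support of $\mu$ is the center of an explicit disk, independent of $n$, in which
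$h_n$ and $h_{n+1}$ cannot both have a zero other than $\lambda$. We give a short proof,
with the same constants. From a zero of each polynomial we build one polynomial of degree
less than $n$, and the theorem is read off from its orthogonality to the orthonormal
polynomial $\vp_n$. No estimate of the reproducing kernel on the diagonal and no theorem
on zeros in gaps is needed.

The same lemma applies to the second kind polynomials $s_n$. Together with a brief proof
that the zeros of $h_n$ and $s_n$ interlace, it recovers Wong's results at isolated
points of the support as well.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\T=\{z:|z|=1\}$ whose support is an infinite set.
In $L^2(d\mu)$ we write
\[
\langle f,g\rangle=\int f\,\ol{g}\,d\mu,\qquad \|f\|=\langle f,f\rangle^{1/2}.
\]
Let $\vp_0=1,\vp_1,\vp_2,\dots$ be the orthonormal polynomials with positive leading
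coefficients, and put
\[
\vp_n^*(z)=z^n\,\ol{\vp_n(1/\ol z)},\qquad
K_n(z,y)=\sum_{j=0}^{n}\vp_j(z)\ol{\vp_j(y)}.
\]
Our proof of the main theorem takes three textbook facts for granted
\cite[Chapters 1 and 2]{simon}:
\begin{gather}
\langle p,\vp_n\rangle=0\quad\text{for every polynomial $p$ with $\deg p<n$},
\label{orth}\\
|\vp_n^*(z)|=|\vp_n(z)|\neq0\quad\text{for }z\in\T,\label{mod}\\
(1-\ol yz)K_{n-1}(z,y)=\ol{\vp_n^*(y)}\vp_n^*(z)-\ol{\vp_n(y)}\vp_n(z)
\quad\text{for }y,z\in\mathbb C.\label{cd}
\end{gather}
The last is the Christoffel--Darboux formula. Throughout, $n\ge1$, and $B(z_0,r)$ is the
open disk with center $z_0$ and radius $r$.

For $y\in\T$, the polynomial in \eqref{cd} is called \emph{paraorthogonal}
\cite{jones}. Its zeros behave in many ways like those of orthonormal polynomials $p_n$
on the real line \cite{cmv,golinskii,simon1}. For the latter, Denisov and Simon
\cite{ds}, developing an argument of Ambroladze, obtained the following.

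\begin{theorem}[Denisov--Simon]
If $x_0\in\mathbb R$ lies at distance $d>0$ from the support, then $p_n$ and $p_{n+1}$
cannot both vanish at distance less than $d^2/(d+\sqrt2\,a_{n+1})$ from $x_0$. Here
$a_{n+1}$ is the coefficient of $p_{n+1}$ in the expansion of $xp_n$.
\end{theorem}

Wong \cite{wong} carried their method over to the circle. Her main result is
Theorem \ref{main} below, and the purpose of this note is to prove it more simply. Our
model is a familiar proof of Fej\'er's theorem \cite{fejer} that the zeros of $\vp_n$ lie
in the convex hull of the support. If $\vp_n(z_0)=0$, then $\vp_n/(z-z_0)$ is orthogonal
to $\vp_n$, so $\int|\vp_n|^2(z-z_0)^{-1}d\mu=0$. This is impossible when $(z-z_0)^{-1}$
stays in an open half-plane that omits the origin. We show that zeros of two consecutive
paraorthogonal polynomials near $z_0$ would make this same integral too small.

For background we refer to \cite{simon}.

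\section{Properties of $h_n$}

Fix $\lambda\in\T$. As in \cite{wong}, let
\begin{equation}\label{hdef}
h_n(z)=h_n(z,\lambda)=(1-\ol\lambda z)K_{n-1}(z,\lambda).
\end{equation}
We abbreviate $c=\ol{\vp_n(\lambda)}$, which is not zero by \eqref{mod}. Two properties
are needed, both of which also appear in \cite{wong}.

\medskip
\emph{1. Consecutive differences.}\quad By the definition of the kernel,
\begin{equation}\label{diff}
K_n(z,\lambda)-K_{n-1}(z,\lambda)=c\,\vp_n(z).
\end{equation}

\emph{2. Norms.}\quad By \eqref{cd} and \eqref{diff},
\begin{equation}\label{hforms}
h_n=\ol{\vp_n^*(\lambda)}\,\vp_n^*-c\,\vp_n,\qquad
h_{n+1}=\ol{\vp_n^*(\lambda)}\,\vp_n^*-c\,\ol\lambda z\,\vp_n.
\end{equation}
Each of the four terms has norm $|c|$ by \eqref{mod}, so
\begin{equation}\label{hnorm}
\|h_n\|\le2|c|,\qquad \|h_{n+1}\|\le2|c|.
\end{equation}

\section{The Second Kind Polynomials $s_n$}

This section is not used for the main theorem. Let $\nu$ be the probability measure whose
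Verblunsky coefficients are the negatives of those of $\mu$, and let $\psi_n$ be its
orthonormal polynomials. We use two standard identities \cite[Section 3.2]{simon}. The
first is the mixed Christoffel--Darboux formula, whose two sides define $s_n$:
\begin{equation}\label{sdef}
s_n(z)=s_n(z,\lambda)=\ol{\vp_n^*(\lambda)}\,\psi_n^*(z)+\ol{\vp_n(\lambda)}\,\psi_n(z)
=2-(1-\ol\lambda z)\sum_{j=0}^{n-1}\ol{\vp_j(\lambda)}\,\psi_j(z).
\end{equation}
The second relates the Carath\'eodory functions of the two measures:
\begin{equation}\label{cara}
F_\nu(z)=\frac1{F_\mu(z)}\quad\text{for }|z|<1,\qquad\text{where }
F_\mu(z)=\int\frac{w+z}{w-z}\,d\mu(w).
\end{equation}
From \eqref{sdef} we get
\begin{equation}\label{sdiff}
s_{n+1}=s_n+c\,(\ol\lambda z-1)\psi_n
=\ol{\vp_n^*(\lambda)}\,\psi_n^*+c\,\ol\lambda z\,\psi_n,
\end{equation}
and therefore, as in \eqref{hnorm},
\begin{equation}\label{snorm}
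\|s_n\|_{L^2(d\nu)}\le2|c|,\qquad \|s_{n+1}\|_{L^2(d\nu)}\le2|c|.
\end{equation}

\section{Results}

The four statements below are due to Wong \cite{wong}, apart from a small extension in
the first. The main one is the following.

\begin{theorem}\label{main}
Let $z_0\in\T$ with $\delta=\dist(z_0,\supp\mu)>0$, and set
\[
L=\dist(\lambda,\supp\mu),\qquad M=\max\{\delta,\;L,\;|z_0-\lambda|\},\qquad
\rho=\frac{\delta^2M}{8+\delta M}.
\]
For every $n$, at least one of $h_n$, $h_{n+1}$ has no zero in
$B(z_0,\rho)\setminus\{\lambda\}$.
\end{theorem}

Since $\rho$ increases with $M$, this contains both radii of \cite[Theorem 5.1]{wong},
namely
\[
\frac{\delta^3}{8+\delta^2}\qquad\text{and}\qquad\frac{\delta^2L}{8+\delta L}.
\]
The entry $|z_0-\lambda|$ is not in Wong's statement, although it can be extracted from
her estimates. An earlier result without an explicit radius, which answered a question of
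Golinskii \cite{golinskii}, is due to Cantero, Moral and Vel\'azquez \cite{cmv1}.

The only previous proof of Theorem \ref{main} that we know is Wong's. It first reduces to
the case $|z_0-\lambda|\ge\delta$ by the theorem of \cite{cmv,golinskii} that a gap of
the support contains at most one zero of $h_n$. It then bounds $K_{n-1}(z_0,z_0)$ in
terms of the larger of $|h_n(z_0)|$ and $|h_{n+1}(z_0)|$. A second lemma turns this into
a bound on the distance from $z_0$ to a zero, and that step is repeated in modified form
to get the radius involving $L$. From \cite{ds,wong} we keep the device of dividing out a
zero, along with \eqref{diff} and \eqref{hnorm}. The rest is replaced by one application
of \eqref{orth}, and the three entries of $M$ correspond to three choices of a linear
factor.

\begin{theorem}\label{inter}
The polynomials $h_n$ and $s_n$ each have $n$ simple zeros, all on $\T$, and the two sets
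of zeros strictly interlace.
\end{theorem}

Simon \cite{simon1} proved this independently by rank one perturbation theory. Our proof
is a shortened form of Wong's sign argument. Her computation at a general zero of $h_n$
is avoided by letting that zero take the place of $\lambda$.

\begin{lemma}\label{second}
If $z_0$ is an isolated point of $\supp\mu$, then $\dt=\dist(z_0,\supp\nu)$ is positive,
and at least one of $s_n$, $s_{n+1}$ has no zero in $B(z_0,\rt)$, where
\[
\rt=\frac{\dt^2|z_0-\lambda|}{8+\dt\,|z_0-\lambda|}.
\]
\end{lemma}

\begin{theorem}\label{isol}
With $z_0$ and $\rt$ as in Lemma \ref{second}, at least one of $h_n$, $h_{n+1}$ has at
most one zero in $B(z_0,\rt)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{key}
Let $z_0\in\T$ with $\delta=\dist(z_0,\supp\mu)>0$. Let $P,Q,t$ be polynomials with
\[
\deg P\le n,\qquad \deg t\le1,\qquad Q-P=t\vp_n,\qquad \|P\|,\|Q\|\le2.
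\]
If $P(\zeta)=Q(\xi)=0$, then $r=\max\{|\zeta-z_0|,|\xi-z_0|\}$ satisfies
\[
r\ge\frac{\delta^2|t(z_0)|}{8+\delta\,|t(z_0)|}.
\]
\end{lemma}

\begin{proof}
The right side is less than $\delta$, so we may assume $r<\delta$. The polynomial
\[
p=\frac{Q}{z-\xi}-\frac{P}{z-\zeta}-\frac{t-t(z_0)}{z-z_0}\,\vp_n
\]
has degree less than $n$, because the coefficients of $z^n$ in its first and last terms
cancel. Hence $\langle p,\vp_n\rangle=0$. Substituting $t\vp_n=Q-P$ gives
\[
p=\frac{t(z_0)}{z-z_0}\,\vp_n+\frac{\xi-z_0}{(z-\xi)(z-z_0)}\,Q
-\frac{\zeta-z_0}{(z-\zeta)(z-z_0)}\,P.
\]
On $\supp\mu$ the factors in front of $Q$ and $P$ have modulus at most
$r/(\delta(\delta-r))$. So $\langle p,\vp_n\rangle=0$ and the Schwarz inequality yield
\[
|t(z_0)|\,\left|\int\frac{|\vp_n(z)|^2}{z-z_0}\,d\mu(z)\right|
\le\frac{4r}{\delta(\delta-r)}.
\]
The integral has modulus at least $\frac12$, since $\re\frac{z_0}{z_0-z}=\frac12$ for
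$z\in\T\setminus\{z_0\}$. Thus $|t(z_0)|\,\delta(\delta-r)\le8r$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is a polynomial $t$ of degree at most one with
\begin{equation}\label{tcond}
|t(z_0)|=M,\qquad |t(z)|\le|z-\lambda|\quad\text{on }\supp\mu.
\end{equation}
Indeed, take $t=L$ if $M=L$, and $t=z-\lambda$ if $M=|z_0-\lambda|$. Otherwise
$M=\delta>|a|$, where $a=\lambda-z_0$, and we take $t=\delta-\ol a(z-z_0)/\delta$. For
this choice
\[
|z-\lambda|^2-|t(z)|^2=\bigl(|z-z_0|^2-\delta^2\bigr)\bigl(1-|a|^2/\delta^2\bigr)\ge0
\quad\text{on }\supp\mu.
\]

Now put $P=t\,K_{n-1}(\cdot,\lambda)/c$ and $Q=t\,K_n(\cdot,\lambda)/c$. Then
$\deg P\le n$, and $Q-P=t\vp_n$ by \eqref{diff}. By \eqref{tcond} we have
$|P|\le|h_n/c|$ and $|Q|\le|h_{n+1}/c|$ on $\supp\mu$, so $\|P\|,\|Q\|\le2$ by
\eqref{hnorm}. If $\zeta\ne\lambda$ is a zero of $h_n$ and $\xi\neq\lambda$ is a zero of
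$h_{n+1}$, then $P(\zeta)=Q(\xi)=0$. By Lemma \ref{key}, $\zeta$ and $\xi$ do not both
lie in $B(z_0,\rho)$.
\end{proof}

\section{Proof of Theorem \ref{inter}}

\begin{proof}
By \eqref{hdef} and \eqref{mod}, $h_n$ has degree exactly $n$. Let $\zeta$ be one of its
zeros. By \eqref{hforms} and \eqref{mod}, $|\vp_n^*(\zeta)|=|\vp_n(\zeta)|$. Since
$K_{n-1}(\zeta,\zeta)\ge1$, formula \eqref{cd} with $y=z=\zeta$ forces $\zeta\in\T$. The
equation $h_n(\zeta)=0$ now says that the unimodular function $\vp_n/\vp_n^*$ on $\T$ has
the same value at $\zeta$ and at $\lambda$. By \eqref{hforms} and \eqref{sdef}, there is
therefore a single constant $\gamma\ne0$ such that
\[
h_n(z,\lambda)=\gamma\,h_n(z,\zeta)=\gamma\,(1-\ol\zeta z)K_{n-1}(z,\zeta),\qquad
s_n(z,\lambda)=\gamma\,s_n(z,\zeta).
\]
In particular the zero $\zeta$ is simple. Also $s_n(\zeta,\zeta)=2$ by \eqref{sdef}, so
the function $f=s_n/(ih_n)$ satisfies
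\begin{equation}\label{pole}
f(\zeta e^{i\theta})=\frac{2}{K_{n-1}(\zeta,\zeta)\,\theta}+O(1)\qquad(\theta\to0).
\end{equation}

Away from its poles, $f$ is real on $\T$. To see this, fix $z\in\T$ and choose $\omega$
with $\omega^2=(\ol\lambda z)^n$. Then \eqref{hforms} and \eqref{sdef} read
\[
ih_n(z)=2\omega\im\bigl(\ol\omega c\,\vp_n(z)\bigr),\qquad
s_n(z)=2\omega\re\bigl(\ol\omega c\,\psi_n(z)\bigr).
\]
By \eqref{pole}, $f$ runs from $+\infty$ to $-\infty$ along each of the $n$ open arcs
into which the zeros of $h_n$ cut $\T$. Each arc thus contains a zero of $s_n$. As $s_n$
is a nonzero polynomial of degree at most $n$, these zeros are simple and there are no
others.
\end{proof}

\section{Proof of Lemma \ref{second}}

\begin{proof}
The function $F_\mu$ is meromorphic near $z_0$, has a pole at $z_0$, and is purely
imaginary at the nearby points of $\T$. By \eqref{cara}, $F_\nu$ continues analytically
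across an arc around $z_0$ and has real part zero on it. Since $\re F_\nu$ is the Poisson
integral of $\nu$, this arc has $\nu$-measure zero. Hence $\dt>0$.

Apply Lemma \ref{key} to the measure $\nu$ and its orthonormal polynomial $\psi_n$, with
$P=s_n/c$, $Q=s_{n+1}/c$ and $t=\ol\lambda z-1$. The hypotheses hold by \eqref{sdiff} and
\eqref{snorm}, and $|t(z_0)|=|z_0-\lambda|$.
\end{proof}

\section{Proof of Theorem \ref{isol}}

\begin{proof}
We deduce this as in \cite{ds,wong}. By Lemma \ref{second}, choose $m\in\{n,n+1\}$ so
that $s_m$ has no zero in $B(z_0,\rt)$. If $h_m$ had two zeros in this disk, they would
be joined by an arc of $\T$ inside the disk. By Theorem \ref{inter}, that arc would
contain a zero of $s_m$, a contradiction.
\end{proof}

\end{document}
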